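\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\TT{\mathbb T}
\newcommand\UU{\mathbb U}
\newcommand\VV{\mathbb V}
\newcommand\len{\operatorname{len}}

\title{Nearest Unvisited Vertex Exploration\\ of the Mean-Field Model of Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent exponential lengths of mean $n$, and consider the walk that always travels along a shortest path to the nearest vertex it has not yet visited. We prove that its total length divided by $n$ converges to a constant, as conjectured by Aldous. More generally, the joint empirical distribution of the ranks and lengths of the steps has a deterministic limit. The proof couples the walk with a restarted version, which is a local algorithm. It rests on an estimate, uniform in the restart parameter, for the number of passages through a subtree of the Poisson weighted infinite tree during a short time window.
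\end{abstract}

\section{Introduction}

The nearest neighbour rule is one of the oldest heuristics for the travelling salesman problem. Rosenkrantz, Stearns and Lewis \cite{RSL} showed that its worst-case approximation ratio on metric spaces with $n$ points has order $\log n$. For its typical behaviour, a standard test case is the shortest path metric of a complete graph with independent exponential edge lengths. This space is called the random shortest path metric, or the mean-field model of distance \cite{AS,Janson}. We take the lengths to have mean $n$, so that the closest neighbour of a vertex is at distance of order one. We write $L_n$ for the length of the walk produced by the rule.

Bringmann, Engels, Manthey and Rao \cite{BEMR} proved that $\E L_n=O(n)$. Klootwijk, Manthey and Visser \cite{KMV} bounded the approximation ratio for other underlying graphs. Aldous \cite{Aldous}, who named the process the \emph{nearest unvisited vertex walk}, obtained the order of $L_n$ from a ball-covering inequality and conjectured that $\E L_n/n$ has a limit. His simulations give $2.09$, $2.14$ and $2.17$ for $n=100$, $400$ and $900$. As far as we know, only the order of magnitude had been established. The variant in which the walk must take a single edge at each step is of a different nature: its steps are independent and its length has order $n\log n$, see \cite{BS}.

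In this article we prove the conjecture, together with a law of large numbers for $L_n$ (Theorem \ref{th:length}). Both follow from the convergence of the empirical distribution of the steps (Theorem \ref{th:steps}).

\bigskip

The difficulty is that shortest paths run through the part of the graph that is already explored. The next step therefore depends on the geometry of the whole past, and a change in one edge can alter the rest of the trajectory. We compare the walk with a version that restarts from a random vertex each time it has travelled a distance $K$. This version is a local algorithm, so it has a limit for fixed $K$. The core of the work is Proposition \ref{prop:coupling}, which couples the two walks so that few of their steps differ when $K$ is large.

A direct Gronwall argument is not available, because we have no pointwise control on the rate at which the walk returns to a given place. We use instead the following observation. The effect of the outside world on a subtree is described by the set of vertices it takes away, regardless of when it takes them. A typical subtree therefore has only boundedly many possible histories, and can send the walk back towards its root at only boundedly many dates. Since disjoint subtrees are independent, returns cannot concentrate in a short time window along any large connected set. This is Lemma \ref{lem:subtrees}(c).

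Several of our tools come from earlier work. Local convergence to the Poisson weighted infinite tree is the objective method of Aldous and Steele \cite{AS}. The use of decreasing chains to localize a greedy algorithm is classical, see \cite{PS,KMMS}. Our union bounds over subtrees are of the kind used for greedy lattice animals \cite{CGGK}. We reveal the graph along the exploration and examine the times at which the exploration leaves its past for good, as Enriquez, Faraud, M\'enard and Noiry \cite{EFMN} do with the ladder times of depth first search. The tail estimate of Lemma \ref{lem:tail} is a version of the covering arguments of \cite{BEMR,Aldous}.

\section{Definition of the walks and main results}

\subsection{The mean-field model and the walk}

A \emph{network} is a connected multigraph with positive edge lengths, and $d$ is its shortest path distance. The ball $B(v,r)$ is the network rooted at $v$ formed by $v$ and the edges $uw$ of length at most $r-d(v,u)$. Almost surely, in all our networks, balls are finite and distinct finite sets of edges have distinct total lengths. Thus there are no ties.

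Let $G$ be the network on $\{1,\dots,n\}$ in which the lengths of the edges between each pair of vertices form an independent Poisson process of rate $1/n$ on $(0,\infty)$. Only the shortest edge of each pair affects $d$, and its length is exponential with mean $n$. So $G$ is the mean-field model of distance.

Choose $w_0$ independently of the edges. Let $w_{k+1}$ be the vertex outside $\{w_0,\dots,w_k\}$ that is closest to $w_k$. We set
\[
D_k=d(w_k,w_{k+1}),\qquad L_n=\sum_{k=0}^{n-2}D_k .
\]

The Poisson weighted infinite tree $\TT$ has a root $o$, and each of its vertices is joined to its children by edges whose lengths form an independent Poisson process of rate one. We use the following standard facts \cite{AS,AL}.
\begin{itemize}
\item For fixed $r$, the balls of radius $r$ around two uniform vertices of $G$ converge in total variation to two independent copies of $B(o,r)$.
\item The number of vertices of $B(o,r)$ is geometric with mean $e^r$. The number of edges of a ball of $G$ is stochastically dominated by that of the ball of $\TT$ with the same radius.
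\item (Mass transport.) If the vertices of $\TT$ send mass to each other by a rule that does not depend on the position of the root, then $o$ sends and receives the same mass in expectation.
\end{itemize}
These facts remain true when vertices and edges carry independent marks.

\subsection{The restarted walk}

Fix $K\ge1$ and give the vertices of a network independent labels $\tau(v)$, uniform on $[0,1]$. The vertices are examined in increasing order of their labels. If $v$ is still unvisited when it is examined, a \emph{run} is born at $v$. The run visits $v$, and then \emph{moves} repeatedly along a geodesic to the nearest unvisited vertex. It stops when one more move would bring its total length above $K$. The next vertex is examined only after the run has stopped.

The \emph{date} $\theta(z)$ of a vertex $z$ is the label of the birthplace of the run that visits $z$. The \emph{search radius} $\rho(z)$ is the length of the move from $z$ if there is one. Otherwise it is $K$ minus the total length of the run.

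A \emph{chain} is a sequence of vertices with decreasing labels in which consecutive terms are at distance at most $2K$. The run born at $v$ depends only on the runs with smaller labels born in $B(v,2K)$. Hence, in a network with no infinite chain, exactly one family of runs obeys the rules.

For $L\ge 6K$, call $v$ \emph{$L$-regular} if $B(v,L)$ is a tree and no chain starting in $B(v,4K)$ leaves $B(v,L-2K)$. This is a property of $B(v,L)$. When it holds, the runs born in $B(v,4K)$ are the same in $B(v,L)$ as in the whole network. The next lemma is proved in Section \ref{sec:planted}.

\begin{lemma}\label{lem:local}
Almost surely $\TT$ has no infinite chain, and $o$ is $L$-regular for all large $L$. If $Y(v)$ is a bounded measurable function of a ball of fixed radius around $v$ and of the runs born in $B(v,4K)$, then $n^{-1}\sum_{v\in G}Y(v)\to\E Y(o)$ in probability.
\end{lemma}

Let $\varphi_K$ be the distribution function of $\theta(o)$. It is continuous, because $\theta(o)$ is one of countably many labels. Define
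\[
\mu_K=\text{the law of }\big(\varphi_K(\theta(o)),\,\rho(o)\big).
\]
Its first marginal is uniform on $[0,1]$. Let $v_0,\dots,v_{n-1}$ be the vertices of $G$ in the order in which the restarted walk visits them. By Lemma \ref{lem:local}, the empirical distribution function of the dates converges uniformly to $\varphi_K$, so $\max_k|k/n-\varphi_K(\theta(v_k))|\to0$ in probability. Therefore, for bounded continuous $f$,
\begin{equation}\label{eq:restartLLN}
\frac1n\sum_{k=0}^{n-1}f\big(k/n,\rho(v_k)\big)\longrightarrow\int f\,d\mu_K\qquad\text{in }L^1 .
\end{equation}

\subsection{Main results}

Our first result says that restarts have little effect, uniformly in $n$.

\begin{proposition}\label{prop:coupling}
For every $t\in(0,1)$ there is a constant $C$ with the following property. For every $K\ge1$ and all large enough $n$, the sequence $(D_k)_{k<\lfloor tn\rfloor}$ can be coupled with the restarted walk on $G$ so that
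\[
\E\,\#\{k<\lfloor tn\rfloor:\ D_k\ne\rho(v_k)\}\le \frac{Cn}{\sqrt K}.
\]
\end{proposition}

This allows us to exchange the limits in $n$ and $K$.

\begin{theorem}\label{th:steps}
As $K\to\infty$, the measures $\mu_K$ converge weakly to a probability measure $\mu$ on $[0,1]\times[0,\infty)$. For every continuous function $f$ of at most polynomial growth,
\[
\frac1n\sum_{k=0}^{n-2}f(k/n,D_k)\longrightarrow\int f\,d\mu\qquad\text{in }L^1\text{ as }n\to\infty .
\]
\end{theorem}

\begin{theorem}\label{th:length}
Let $c(t)=\int s\,\mathbf 1_{\{u\le t\}}\,\mu(du,ds)$ and $c=c(1)$. Then $1\le c<\infty$, and
\[
\frac{L_n}{n}\longrightarrow c\qquad\text{in }L^q\text{ for every }q\in[1,\infty).
\]
Moreover $c=\lim_{K\to\infty}\E\rho(o)$, and $n^{-1}\sum_{k<t(n-1)}D_k\to c(t)$ in probability, uniformly in $t\in[0,1]$.
\end{theorem}

\begin{remark}
We have no closed formula for $c$. Aldous also predicted that $\operatorname{Var}(L_n)/n$ converges. Theorem \ref{th:length} gives only $\operatorname{Var}(L_n)=o(n^2)$, and that second question remains open.
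\end{remark}

\section{Examples}

\subsection{Tours and starting points}

The diameter of $G$ divided by $\log n$ tends to $3$ in probability \cite{Janson}. Returning to $w_0$ is therefore negligible. With lengths of mean one, as in \cite{BEMR}, the length of the nearest neighbour tour converges in probability to $c$.

Let $L_n(v)$ be the length of the walk started at $v$. By symmetry, Theorem \ref{th:length} gives $n^{-1}\sum_v|L_n(v)/n-c|\to0$ in $L^1$. In a typical network, all but $o(n)$ starting points thus give the same length to first order.

\subsection{Uniform edge lengths}

Suppose that the edges of the complete graph have lengths uniform on $[0,n]$, and put $a=4\log n$. If $\ell$ is uniform on $[0,n]$ and $\ell'$ is exponential with mean $n$, the squared Hellinger distance between the laws of $\min(\ell,a)$ and $\min(\ell',a)$ is $O(a^3/n^3)$. Summing over the edges, we can couple the two models so that, with probability tending to one, they have the same edges shorter than $a$. The diameter is less than $a$ with probability tending to one, and then the two metrics coincide. Hence $L_n/n\to c$ in probability for uniform lengths too, with the same constant.

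\section{Coupling while exploring}\label{sec:coupling}

Fix $t\in(0,1)$, and set $n_t=\lfloor tn\rfloor$ and $p=(1-t)/2$. Choose $T=T(K)$ such that
\[
\PP(\theta(o)>T)=p .
\]
Since $\theta(o)\le\tau(o)$, we have $1-T\ge p$. Constants denoted by $C$ may depend on $t$ and on the auxiliary parameters chosen below, but \emph{never on $K$ or $n$}. Inequalities about $G$ are asserted for $n$ large enough in terms of $K$.

\subsection{Subtrees and sinks}

Colour each edge red independently with probability $1/20$. The colours do not affect the walks. At the moment when $z$ is visited, ignore the red edges joining $z$ to unvisited vertices. Let $\sigma(z)$ be the minimum of $K$ and the distance from $z$ to the unvisited vertices in what remains. Clearly $\rho(z)\le\sigma(z)$.

We say that $z$ \emph{sees} $w$ if $\theta(z)\le T$ and there is a path from $z$ to $w$, of length at most $\sigma(z)$, whose interior vertices were visited before $z$. In particular, a vertex of date at most $T$ sees itself and every vertex on the geodesic of its move.

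For a finite subtree $P$ of a network, let $|P|$ be its number of vertices and $\len(P)$ the sum of its edge lengths. Define
\begin{itemize}
\item $N(P)$, the sum of $1+\sigma(z)$ over the vertices $z$ that see a vertex of $P$;
\item $s_\delta(P)$, the number of edges shorter than $\delta$ with an endpoint in $P$;
\item $W_I(P)$, for $I\subset[0,T]$, the number of runs with date in $I$ that visit a vertex of $P$.
\end{itemize}
For two functions $F,F'$ of the finite subtrees of $\TT$ containing $o$, we write $F\preceq F'$ if there is a constant $C$, independent of $K$ and $I$, such that
\[
\PP\Big(\sup_{P\ni o}\big(F(P)-F'(P)\big)>x\Big)\le Ce^{-x/C}\qquad\text{for all }x\ge0 .
\]
This relation is transitive and is compatible with sums and positive multiples. The following two lemmas are proved in Section \ref{sec:technical}.

\begin{lemma}\label{lem:subtrees}
\begin{enumerate}
\item[(a)] There is a constant $C_1\ge1$ such that $N\preceq C_1\len$.
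\item[(b)] For every $\varepsilon>0$ there is $\delta\in(0,1)$ such that $s_\delta\preceq\varepsilon\len$.
\item[(c)] For every $\varepsilon>0$ there is $m$, independent of $K$, such that $[0,T]$ can be partitioned into at most $m$ intervals $I$, each satisfying $W_I\preceq\varepsilon\len$. The intervals may depend on $K$.
\end{enumerate}
\end{lemma}

A rooted tree is \emph{dormant} if its root has date larger than $T$ for the restarted walk on this tree alone.

\begin{lemma}\label{lem:sinks}
For every $\delta\in(0,1)$ there is $q>0$ such that, for every $K$, there is a measurable class of finite dormant trees, called \emph{sinks}, with the following properties.
\begin{enumerate}
\item[(a)] For all large $L$, the ball $B(o,L)$ of $\TT$ is a sink with probability at least $q$.
\item[(b)] If the root of a sink is joined to a vertex $v$ of another finite tree by an edge longer than $\delta/2$, then no vertex of the sink sees $v$.
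\end{enumerate}
\end{lemma}

\subsection{The construction}

The restarted walk runs on $G$ and is never modified. Its \emph{step $k$} is the transition from $v_k$ to $v_{k+1}$, which is either a move or a \emph{restart}. We build networks $G_k$ on which the nearest unvisited vertex walk begins with $v_0,\dots,v_k$. We also build radii $r_k(u)$, which vanish outside $\{v_0,\dots,v_{k-1}\}$.

An edge between $u$ and $w$ is \emph{exposed at time $k$} if its length is at most $\max(r_k(u),r_k(w))$. Let $\mathcal F_k$ be generated by all the labels, the radii up to time $k$, and the exposed edges of $G$ with their colours. The networks $G$ and $G_k$ will have the same unexposed edges.

Start with $r_0=0$ and $G_0=G$. At step $k$, let $x_k$ be the vertex outside $\{v_0,\dots,v_k\}$ that is closest to $v_k$ in $G_k$, and let $D'_k$ be its distance from $v_k$. Put
\[
r_{k+1}(u)=\max\big(r_k(u),\ \rho(v_k)-d_G(v_k,u),\ D'_k-d_{G_k}(v_k,u)\big).
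\]
Let $\pi$ be the transposition of $x_k$ and $v_{k+1}$, or the identity if they are equal. The network $G_{k+1}$ is obtained from $G_k$ by applying $\pi$ to the endpoints of the edges exposed at time $k+1$.

\begin{lemma}\label{lem:law}
Given $\mathcal F_k$, the unexposed edges of $G$ form a Poisson process with the original intensity on the unexposed pairs and lengths. The sequences $(D'_k)_{k<n_t}$ and $(D_k)_{k<n_t}$ have the same law.
\end{lemma}

\begin{proof}
Run Dijkstra's algorithm from $v_k$, first in $G$ and then in $G_k$. The two searches determine $\rho(v_k)$, $v_{k+1}$, $D'_k$ and $x_k$, and the new pairs and lengths that they inspect are exactly those that become exposed. The first assertion follows by induction.

Since $r_{k+1}(x_k)=r_{k+1}(v_{k+1})=0$, the map $\pi$ preserves the exposed region. Hence $G_{k+1}$ and $\pi G_k$ have the same conditional law given $\mathcal F_{k+1}$. As $\pi$ fixes $v_0$, the law of the sequence of step lengths of the nearest unvisited vertex walk from $v_0$ is the same on $G_{k+1}$ as on $G_k$. It is therefore the same as on $G$.

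Finally, we claim that on any network agreeing with $G_k$ on the region exposed at time $k$, this walk begins with $v_0,\dots,v_k$ and has step lengths $D'_0,\dots,D'_{k-1}$. Suppose this holds for $k$, and let $H$ agree with $G_{k+1}$ on the region exposed at time $k+1$. Then $\pi H$ agrees there with $G_k$, so the walk on $\pi H$ begins with $v_0,\dots,v_k,x_k$. Applying $\pi$ proves the claim for $k+1$. Taking $k=n_t$ concludes the proof.
\end{proof}

Step $k$ is \emph{good} if it is a move and its geodesic in $G$ is also the geodesic from $v_k$ to $x_k$ in $G_k$. In that case $D'_k=\rho(v_k)$. Otherwise the step is \emph{bad}.

We record the discrepancies in an increasing sequence of forests $S_k\subset G$, starting from $S_0=\emptyset$. They will have the following property.
\begin{quote}
$(\ast)$ If an edge belongs to only one of $G$ and $G_k$, both its endpoints are in $S_k$. The same holds for every edge of $G$ or $G_k$ that is exposed at time $k$ and has an endpoint outside $\{v_0,\dots,v_k\}$.
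\end{quote}
Let $a_k\in[0,\infty]$ be the distance from $v_k$ to $S_k$ in the subnetwork of $G$ induced by $\{v_0,\dots,v_k\}$. Then
\begin{equation}\label{eq:contact}
a_k\le\rho(v_k)\quad\text{whenever step $k$ is a bad move.}
\end{equation}
Indeed, if the geodesic in $G$ uses an edge missing from $G_k$, it meets a visited vertex of $S_k$ by $(\ast)$. If it does not, then $D'_k\le\rho(v_k)$ and the geodesic in $G_k$ must use an edge missing from $G$. Its portion before the first such edge proves \eqref{eq:contact}.

At a good step we set $S_{k+1}=S_k$. At a bad step we enlarge the forest in two stages.
\begin{enumerate}
\item If the step is a move, add a path realizing $a_k$. If it is a restart, add as isolated vertices those of $v_k,v_{k+1}$ that are not yet in the forest.
\item Follow the geodesic from $v_k$ to $x_k$ in $G_k$ and, if the step is a move, the geodesic from $v_k$ to $v_{k+1}$ in $G$. Add each vertex that is not yet in the forest, together with the edge by which it is reached.
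\end{enumerate}
By $(\ast)$, the added edges belong to $G$. They are exposed at time $k+1$.

Property $(\ast)$ persists. A newly exposed edge with an endpoint outside $\{v_0,\dots,v_k\}$ must be the last edge of one of the geodesics of step $k$. Moreover, $\pi$ moves only exposed edges at $x_k$ or $v_{k+1}$, and at a bad step the endpoints of these edges lie in $S_{k+1}$.

The forest grows only by adding leaves and isolated vertices. Consequently, \emph{if two vertices are connected in some $S_k$, the path between them was present as soon as both were in the forest.}

Let $\xi_k$ be the length of the shortest red edge from $v_k$ to a vertex outside $\{v_0,\dots,v_k\}$. All these edges are unexposed at time $k$, and neither $a_k$ nor $\sigma(v_k)$ depends on them. So, for $k<n_t$, conditionally on $\mathcal F_k$, $a_k$ and $\sigma(v_k)$, the variable $\xi_k$ is exponential with rate at least $p/10$. We also have $\rho(v_k)\le\xi_k$ and $D'_k\le\xi_k$. Therefore
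\begin{equation}\label{eq:increment}
\len(S_{k+1})-\len(S_k)\le3\,\xi_k\,\mathbf 1_{\{\text{step $k$ is bad}\}}.
\end{equation}

Let $\mathsf R$ be the number of restarts among the first $n_t$ steps. The search radii along a run add up to $K$, so $K\mathsf R\le\sum_{k<n_t}\xi_k$. Hence
\begin{equation}\label{eq:crude}
\E\,\mathsf R\le Cn/K,\qquad \E\len(S_{n_t})\le Cn .
\end{equation}
Each of the forests $S_k$, $k\le n_t$, has at most $2\mathsf R$ components.

\subsection{Analysis of the forests $S_k$}

Let $\delta\in(0,1)$ and a partition of $[0,T]$ into consecutive intervals $I_1,\dots,I_m$ be given; they will be chosen in Section \ref{sec:proofprop}. Take $q$ from Lemma \ref{lem:sinks}. Choose $L=L(K)$ so that Lemma \ref{lem:sinks}(a) holds and $o$ is $L$-regular with probability at least $1-\min(1/K,q/4)$. From now on we simply say \emph{regular}.

Let $\kappa_j$ be the number of $k<n_t$ with $\theta(v_k)\in I_1\cup\dots\cup I_j$, and let $\kappa_0=0$. The event $\{k<\kappa_j\}$ belongs to $\mathcal F_k$. Since $1-p>t$, Lemma \ref{lem:local} shows that $\kappa_m=n_t$ with probability tending to one. Put
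\[
S^j=S_{\kappa_j},\qquad \Lambda_j=\E\len(S^j).
\]

We cut $S^j$ into pieces to which Lemma \ref{lem:subtrees} applies. Root each component, and measure depth by length. For $u\in[0,K)$, delete every edge whose interval of depths meets $u+K\mathbb Z$. Averaging over $u$ gives a choice for which at most $\len(S^j)/K$ edges are deleted. Let $\mathcal P_j$ be the resulting family of subtrees. It has at most $2\mathsf R+\len(S^j)/K$ members, and each of them lies in the ball of radius $K$ around its top vertex.

Suppose that $F$ is one of $N,s_\delta,W_I$ and that $F\preceq\alpha\len$. Let $Y(v)$ be the maximum of $(F(P)-\alpha\len(P))_+$ over the subtrees with $v\in P\subset B(v,K)$. Then
\[
\sum_{P\in\mathcal P_j}F(P)\le\alpha\len(S^j)+\sqrt K\,|\mathcal P_j|+\sum_{v\in G}\big(Y(v)-\sqrt K\big)_+ .
\]
For fixed $K$, the variable $Y(v)$ is bounded by a multiple of the number of vertices and edges of $B(v,2K)$, so it is uniformly integrable in $n$. By Lemma \ref{lem:local}, the expectation of the last sum, divided by $n$, tends to $\E(Y(o)-\sqrt K)_+\le Ce^{-\sqrt K/C}$. With \eqref{eq:crude}, we obtain
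\begin{equation}\label{eq:transfer}
\E\sum_{P\in\mathcal P_j}F(P)\le\alpha\Lambda_j+\frac{Cn}{\sqrt K}.
\end{equation}

We now count the bad moves. A bad move $k<\kappa_m$ is \emph{open} if every edge of $G$ or $G_{k+1}$ at $v_{k+1}$ that is exposed at time $k+1$ has length at least $\delta$. Let $e$ be the shortest edge at $v_{k+1}$ that is unexposed at time $k+1$, and let $y$ be its other endpoint. An open step is an \emph{escape} if
\begin{itemize}
\item $e$ has length in $(\delta/2,\delta)$ and $y\notin\{v_0,\dots,v_{k+1}\}$;
\item the ball of radius $L$ around $y$ in $G\setminus e$ is a sink.
\end{itemize}
After an escape, $e$ is the shortest edge at $v_{k+1}$ in both networks. So step $k+1$ is either a restart or a good move to $y$.

\begin{lemma}\label{lem:escapes}
Let $q'=\delta q/12$ and $1\le j\le m$.
\begin{enumerate}
\item[(a)] The number of bad moves $k<\kappa_j$ that are not open is at most $2\sum_{P\in\mathcal P_j}s_\delta(P)$.
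\item[(b)] $\E\#\{k<\kappa_j\text{ escape}\}\ge q'\,\E\#\{k<\kappa_j\text{ open}\}-o(n)$.
\item[(c)] The number of escapes with $\kappa_{j-1}\le k<\kappa_j$ is at most
\[
\sum_{P\in\mathcal P_j}W_{I_j}(P)+\mathsf R+1+\#\{\text{irregular vertices of }G\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Charge such a step to an exposed edge at $v_{k+1}$, in $G$ or $G_{k+1}$, that is shorter than $\delta$. Its other endpoint $u$ is in $S_{k+1}$, either by $(\ast)$ or because $u$ lies on a geodesic of step $k$. The edge descends through the transpositions from an edge of $G$ with the same length. That edge also has $u$ as an endpoint, since an exposed edge always has a visited endpoint and visited vertices are never moved. After step $k$ both endpoints are visited, so each edge of $G$ is charged at most once in each of the two networks.

(b) Let $\mathcal G$ be the event that at least $qn/2$ vertices $y$ are regular and have a sink as their ball $B(y,L)$. By Lemma \ref{lem:local}, $\PP(\mathcal G)\to1$. These vertices have date larger than $T$, because sinks are dormant.

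Suppose that step $k$ is open, which is an event of $\mathcal F_{k+1}$. Then $\theta(v_{k+1})\le T$. We use the Mecke formula \cite{LP}: the expected sum over the points of a Poisson process of a function of the point and of the other points is the integral, against the intensity, of the expected function of an added point and of the process. It shows that the conditional probability of an escape equals
\[
\frac1n\sum_{y\notin\{v_0,\dots,v_{k+1}\}}\int_{\delta/2}^{\delta}
\PP\big(\text{no unexposed edge at $v_{k+1}$ is shorter than $\ell$, $B(y,L)$ is a sink}\,\big|\,\mathcal F_{k+1}\big)\,d\ell .
\]
This is at least $\frac{\delta q}{4}\big(e^{-1}-\PP(\mathcal G^c\mid\mathcal F_{k+1})\big)$. Summing over $k$ proves (b).

(c) For an escape $k$, let $k'$ be the next bad step. Discard the escapes for which $k'$ is a restart or there is no such $k'<n_t$. There are at most $\mathsf R+1$ of them. For the others $y=v_{k+2}$, so their vertices $y$ are distinct. Discard also those for which $y$ is irregular.

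For a remaining escape, $v_k$ and $v_{k'}$ belong to the same run, and $v_{k'}\in S^j$. Map $k$ to the pair formed by this run and the piece of $\mathcal P_j$ containing $v_{k'}$. There are at most $\sum_PW_{I_j}(P)$ possible pairs, so it suffices to prove that the map is injective.

Suppose that $k_1<k_2$ have the same image. Then $k_1'\le k_2$. Let $e$ and $y$ be the edge and vertex of the escape $k_2$. The run and the piece both lie in the tree $B(y,L)$.

The run does not cross $e$ before step $k_2+1$, because $y$ is unvisited until then. By Lemma \ref{lem:sinks}(b), no vertex on the side of $y$ sees $v_{k_2+1}$, so the run does not cross $e$ again. Thus $e$ separates $v_{k_1'}$ from $v_{k_2'}$ in $B(y,L)$, and the path joining them in the piece contains $e$.

This path was present after the first stage of step $k_2'$. However, $e$ is unexposed at time $k_2+1$, so $e\notin S_{k_2+1}=S_{k_2'}$. Nor is $e$ added in that first stage, since by \eqref{eq:contact} the vertex $v_{k_2'}$ sees all the vertices of the added path. This is a contradiction.
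\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Proposition \ref{prop:coupling}}\label{sec:proofprop}

Let $b_j$ be the expected number of bad steps $k<\kappa_j$. For $R\ge1$, let $\eta_R=\E[\xi\mathbf 1_{\{\xi>R\}}]$, where $\xi$ is exponential with rate $p/10$.

We sum \eqref{eq:increment} over $k<\kappa_j$. By \eqref{eq:crude} and the Cauchy--Schwarz inequality, the restarts contribute at most $Cn/\sqrt K$ in expectation. For a bad move, \eqref{eq:contact} gives $a_k\le\sigma(v_k)$. Splitting according to whether $\xi_k\le R$, and using the conditional law of $\xi_k$, we get
\[
\Lambda_j\le3Rb_j+3\eta_R\,\E\#\{k<\kappa_j:\ a_k\le\sigma(v_k)\}+Cn/\sqrt K .
\]
If $k<\kappa_j$ and $a_k\le\sigma(v_k)$, then $v_k$ sees a vertex of $S^j$. The last count is therefore at most $\sum_{P\in\mathcal P_j}N(P)$. Choose $R$ such that $3\eta_RC_1\le1/4$. By Lemma \ref{lem:subtrees}(a) and \eqref{eq:transfer},
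\begin{equation}\label{eq:loop1}
\Lambda_j\le3Rb_j+\tfrac14\Lambda_j+Cn/\sqrt K .
\end{equation}

Next, use Lemma \ref{lem:subtrees}(b) to choose $\delta$ with $s_\delta\preceq\len/(24R)$. This fixes $q'$. Finally, use Lemma \ref{lem:subtrees}(c) to choose the intervals so that $W_{I_i}\preceq q'\len/(12R)$ for every $i$. Their number $m$ is bounded independently of $K$.

Lemma \ref{lem:escapes}, together with \eqref{eq:crude}, \eqref{eq:transfer} and the choice of $L$, gives
\begin{equation}\label{eq:loop2}
b_j\le\frac{\Lambda_j}{12R}+\frac1{12R}\sum_{i\le j}\Lambda_i+\frac{Cn}{\sqrt K}.
\end{equation}
Substituting in \eqref{eq:loop1} yields $\Lambda_j\le\sum_{i<j}\Lambda_i+Cn/\sqrt K$. Hence $\Lambda_j\le2^mCn/\sqrt K$ for all $j$, and \eqref{eq:loop2} shows that $b_m\le Cn/\sqrt K$.

We have $\kappa_m=n_t$ with probability tending to one, and $D'_k=\rho(v_k)$ at every good step. The proposition now follows from Lemma \ref{lem:law}. \qed

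\subsection{Proofs of Theorems \ref{th:steps} and \ref{th:length}}

We first bound the long steps, including those at the end of the walk.

\begin{lemma}\label{lem:tail}
Let $u_0,\dots,u_{n-1}$ be any ordering of the vertices of $G$, possibly random. Let $d_k$ be the distance from $u_k$ to $\{u_{k+1},\dots,u_{n-1}\}$. Then, for all $s\ge0$,
\[
\E\#\{k\le n-2:\ d_k>s\}\le2ne^{-s/8}.
\]
\end{lemma}

\begin{proof}
Put $r=s/2$ and $j=\min(\lfloor e^{r/4}\rfloor,\lfloor n/2\rfloor)$. The balls of radius $r$ around $u_{n-1}$ and around the $u_k$ with $d_k>s$ are pairwise disjoint. At most $1+ne^{-r/4}$ of them have more than $j$ vertices.

As the radius increases, the ball around a fixed vertex grows from $i$ to $i+1$ vertices at rate $i(n-i)/n$, which is at least $i/2$ for $i\le j$. The radius needed to reach $j+1$ vertices is therefore dominated by the maximum of $j$ independent exponential variables of rate $1/2$. It exceeds $r$ with probability at most $je^{-r/2}\le e^{-r/4}$. Adding the two contributions and removing the ball around $u_{n-1}$ proves the lemma.
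\end{proof}

The lemma applies to both walks. With \eqref{eq:restartLLN}, it gives
\begin{equation}\label{eq:tailK}
\PP(\rho(o)>s)\le2e^{-s/8}\qquad\text{for all }K .
\end{equation}

Let $f$ be bounded and continuous. By Proposition \ref{prop:coupling} and \eqref{eq:restartLLN}, for every $t<1$ and every $K$,
\[
\limsup_{n\to\infty}\E\Big|\frac1n\sum_{k}f(k/n,D_k)-\int f\,d\mu_K\Big|\le2\|f\|_\infty\Big(1-t+\frac{C(t)}{\sqrt K}\Big).
\]
Letting $K\to\infty$ and then $t\to1$, we see that $\int f\,d\mu_K$ is Cauchy in $K$, and that the empirical averages converge in $L^1$ to its limit. The family $(\mu_K)$ is tight by \eqref{eq:tailK}, so it converges weakly to a probability measure $\mu$. Truncation and Lemma \ref{lem:tail} extend the convergence to functions of polynomial growth. This proves Theorem \ref{th:steps}.

Taking $f(u,s)=s$ gives $L_n/n\to c<\infty$ in $L^1$, and \eqref{eq:tailK} gives $c=\lim_K\E\rho(o)$. By Jensen's inequality, $\E(L_n/n)^q\le n^{-1}\E\sum_kD_k^q$, which is bounded for every $q\ge1$. So the convergence holds in every $L^q$. Each $D_k$ is at least the length of the shortest edge at $w_k$, and the sum of these lengths over all vertices is $n+o(n)$ in mean. Hence $c\ge1$.

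The first marginal of $\mu$ is uniform. Therefore $t\mapsto c(t)$ is continuous, and Theorem \ref{th:steps} extends by approximation to $f(u,s)=s\mathbf 1_{\{u\le t\}}$. The partial sums are monotone in $t$, so their convergence is uniform. This proves Theorem \ref{th:length}. \qed

\section{Technical lemmas}\label{sec:technical}

In this section all networks are trees. If $y$ is a vertex of a rooted tree $\UU$, we write $\UU_y$ for the tree of descendants of $y$, rooted at $y$, and $\ell_y$ for the length of the edge from $y$ to its parent.

\subsection{Planted subtrees}\label{sec:planted}

Let $P$ be a finite rooted tree with edge lengths. Identify each vertex of $P$ with the root of an independent copy of $\TT$, and add independent labels and colours. We call the resulting tree $\VV$ and its law $\PP_P$. The \emph{boundary edges} of $P$ are the edges of $\VV$ with exactly one endpoint in $P$.

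Applied generation by generation, the Mecke formula gives two identities for nonnegative $f$. The first is
\begin{equation}\label{eq:mecke1}
\E\sum_{P\ni o}f(P,\TT)=\int\E_Pf(P,\VV)\,dP .
\end{equation}
Here the measure $dP$ is defined recursively: a root with $j$ children, edge lengths $\ell_i$ and descendant trees $P_i$ has measure $\frac1{j!}\prod_id\ell_i\,dP_i$. The second is
\begin{equation}\label{eq:mecke2}
\E_P\sum_{x\notin P}f\big(\VV\setminus\VV_x,\ \text{parent of }x,\ \ell_x,\ \VV_x\big)=\E_P\sum_{z\in\VV}\int_0^\infty f(\VV,z,\ell,\TT')\,d\ell ,
\end{equation}
where $\TT'$ is an independent copy of $\TT$, included in the expectation.

\begin{lemma}\label{lem:peierls}
Suppose that $\E_Pe^{F(P)}\le\Gamma^{|P|}\prod_{e\in P}g(\ell_e)$ for every $P$, and that $\Gamma\int_0^\infty g(\ell)e^{-a\ell}d\ell\le1/3$. Then
\[
\PP\Big(\sup_{P\ni o}\big(F(P)-a\len(P)\big)>x\Big)\le2\Gamma e^{-x}.
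\]
In particular, when $g=1$ one can take $a=3\Gamma$.
\end{lemma}

\begin{proof}
Let $x_j$ be the integral of $\prod_{e\in P}\Gamma g(\ell_e)e^{-a\ell_e}$ over the trees with at most $j$ generations below the root. Then $x_0=1$ and $x_{j+1}\le\exp(x_j/3)$, so $x_j\le2$ for all $j$. By \eqref{eq:mecke1}, $\E\sum_Pe^{F(P)-a\len(P)}\le2\Gamma$. Markov's inequality concludes.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $n_I(P)$ be the number of vertices of $P$ with label in $I$. If $I$ has length at most $e^{-\lambda}$, then $\E_Pe^{\lambda n_I}\le2^{|P|}$. By Lemma \ref{lem:peierls},
\begin{equation}\label{eq:labels}
\lambda\,n_I\preceq6\len .
\end{equation}
Take $\lambda=24K$ and partition $[0,1]$ into finitely many such intervals. An infinite chain would have all its labels in one interval from some term on. The next $j$ terms, together with $o$, span a tree of length at most $2Kj+O(1)$. Then \eqref{eq:labels} gives $j\le j/2+O(1)$, which is false for large $j$.

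So there is no infinite chain. By K\"onig's lemma, only finitely many vertices are reached by chains starting in a given ball, and $o$ is $L$-regular for all large $L$.

For the last assertion, compute $Y(v)$ from the restarted walk on $B(v,L)$. The average of this bounded function of a ball converges in probability, by the convergence of pairs of balls and Chebyshev's inequality. It differs from $Y(v)$ only at irregular vertices, whose limiting proportion tends to $0$ as $L\to\infty$.
\end{proof}

The trees $\VV$ have no infinite chain either, since such a chain would eventually remain in one of the attached copies of $\TT$.

\begin{proof}[Proof of Lemma \ref{lem:subtrees}(b)]
Let $\delta=e^{-\lambda}/10$. Under $\PP_P$, the number of boundary edges shorter than $\delta$ is Poisson with mean $\delta|P|$. Lemma \ref{lem:peierls} therefore applies to $\lambda s_\delta$, with $\Gamma=e^{0.1}$, $g(\ell)=\exp(\lambda\mathbf 1_{\{\ell<\delta\}})$ and $a=10$. Take $\lambda=10/\varepsilon$.
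\end{proof}

\subsection{Long moves}

From now on we consider only the runs of date at most $T$. Each edge is crossed by finitely many moves. The interior vertices of a move have always been visited before it.

Given two sets of vertices $A$ and $V$, the \emph{$(A,V)$-walk} is the restarted walk with two changes: the vertices of $V$ count as visited from the start, and a run stops when it visits a vertex of $A$.

\begin{lemma}\label{lem:restriction}
Let $\UU$ be a subtree of a tree with no infinite chain, and follow the restarted walk on the large tree up to some moment. Call a visit \emph{internal} if it is made by a run that was born in $\UU$ and has not yet left $\UU$. Let $A$ be the set of vertices from which these runs leave $\UU$ for the first time. Let $V$ be the set of vertices of $\UU$ whose visit is not internal. Then the internal visits are those of the $(A,V)$-walk on $\UU$ up to that moment.
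\end{lemma}

\begin{proof}
No run is born at a vertex of $V$, and no internal move ends in $V$. The target of an internal move is nearest among all unvisited vertices, so it is also nearest among the unvisited vertices of $\UU\setminus V$. If a run stops because no unvisited vertex is close enough, the same is true in $\UU\setminus V$. Thus the internal visits obey the rules of the $(A,V)$-walk. These rules have a unique solution, since there is no infinite chain.
\end{proof}

In particular, as long as the edge above $y$ has not been crossed, the two sides of this edge evolve as if they were alone. We will use the following consequence.
\begin{quote}
(D) If $\UU_y$ is dormant, then $y$ is unvisited until the edge above it is crossed. The first move crossing this edge ends at $y$, and takes place after the parent of $y$ has been visited.
\end{quote}

For a rooted tree $\UU$, let $h(\UU)$ be the distance from the root to the vertices left unvisited by the walk on $\UU$ alone. We claim that $h(\TT)$ is tight, uniformly in $K$.

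The number of children $y$ of $o$ with $\ell_y\le H$ and $\TT_y$ dormant is Poisson with mean $pH$. If $h(\TT)>H$, then by (D) each of them is reached by a move whose penultimate vertex is $o$. Each vertex is reached by at most one move, so by mass transport the expected number of such moves is at most one. Hence, for every $j$,
\[
\PP(h(\TT)>H)\le\PP(\mathrm{Poisson}(pH)\le j)+1/j .
\]
This proves the claim. Fix $H$, independent of $K$, such that $\PP(h(\TT)\le H)\ge0.95$.

For a vertex $u$ of a rooted tree $\UU$ and for $a\ge0$, define
\[
\Delta_a(u)=\inf\big\{\ell_y+h(\UU_y):\ y\text{ a child of }u,\ uy\text{ not red},\ \ell_y>\max(a,h(\UU_y))\big\}.
\]
In $\TT$, the children $y$ of $o$ with $oy$ not red and $h(\TT_y)\le H$ have rate at least $0.9$. Any of them with $a+H<\ell_y<s-H$ makes $\Delta_a(o)<s$. Therefore
\begin{equation}\label{eq:Delta}
\PP(\Delta_a(o)\ge s)\le Ce^{-0.9(s-a)} .
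\end{equation}

Suppose now that $\UU$ \emph{hangs} in a larger tree, meaning that it is attached to the rest only through its root. Let $y$ be a child of $u\in\UU$ with $\ell_y>h(\UU_y)$, and let $z\notin\UU_y$ satisfy $d(z,u)<\ell_y$. Then the edge $uy$ is not crossed up to the moment when $z$ is visited. Indeed, consider its first crossing. It cannot be upwards, because $\UU_y$ still has an unvisited vertex within distance $h(\UU_y)$ of $y$. It cannot be downwards, because $z$ is unvisited and is closer to $u$ than $y$ is.

So, when $z$ is visited, there is an unvisited vertex of $\UU_y$ within distance $h(\UU_y)$ of $y$. Taking for $u$ first $z$ itself and then its parent, we get, for every visited $z\in\UU$,
\begin{equation}\label{eq:witness}
\sigma(z)\le\Delta_0(z),\qquad\text{and}\qquad\sigma(z)\le\ell_z+\Delta_{\ell_z}(u)\ \text{ if the parent $u\in\UU$ of $z$ was visited before $z$.}
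\end{equation}

Denote the root of $\UU$ by $o$. We call $o$ \emph{loud} in $\UU$, and we call a vertex $z$ with parent $u$ loud in $\UU$ if
\[
d(o,z)\le K,\qquad\Delta_0(z)\ge d(o,z),\qquad\Delta_{\ell_z}(u)\ge d(o,u).
\]
Set
\[
M(\UU)=\sum_{z\text{ loud}}\big(1+\Delta_0(z)\big),\qquad\omega(\UU)=\max_{z\text{ loud}}\big(\Delta_0(z)-d(o,z)\big)\le M(\UU).
\]
These quantities depend on $\UU$ alone. By \eqref{eq:witness}, they control the walk on any tree in which $\UU$ hangs.
\begin{quote}
(L) A vertex of $\UU$ that sees the root of $\UU$ is loud. If a vertex of $\UU$ sees a vertex outside $\UU$ at distance $\ell$ from the root, then $\omega(\UU)\ge\ell$.
\end{quote}

\begin{lemma}\label{lem:loud}
There is $C$ such that $\E\,e^{M(\TT)/C}\le C$ for all $K$.
\end{lemma}

\begin{proof}
Let $Z$ be a finite set of loud vertices other than $o$, listed by increasing generation. For $z\in Z$, let $\gamma_z$ be the part of the path from $z$ to $o$ that is not covered by the paths of the earlier vertices. The $\gamma_z$ are nontrivial upward paths, and they partition the edges of a subtree $P\ni o$. A vertex that is interior to one of them is neither the starting point of a path nor interior to another path.

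Suppose that $\gamma_z$ begins with an edge $zu$ of length $\ell$ and has total length $\ell+r$. Then $\Delta_0(z)\ge\ell+r$, and $\Delta_\ell(u)\ge r$ if $r>0$. Given a constant $a$, assign to $\gamma_z$ the weight $\exp(0.1\Delta_0(z)-a)$ multiplied by the indicator of these conditions.

The weights can only increase if the $\Delta$'s are computed from the children outside $P$. The variables involved then belong to distinct vertices, so they are independent under $\PP_P$. By \eqref{eq:Delta}, the expected weight of a path is at most
\[
Ce^{-a}\,e^{-0.8(\ell+r)}\min\big(1,Ce^{-0.9(r-\ell)}\big)\le Ce^{-a}\,e^{-0.4\ell-1.2r}.
\]

We sum the products of the weights over all subtrees and all their partitions into upward paths, using \eqref{eq:mecke1}. Such an object consists of a family of paths ending at the root, with an object of the same kind attached to each of their other vertices. Let $x_j$ be the integral of the above bounds over the objects in which paths are nested at most $j$ times. Then $x_0=1$ and
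\[
x_{j+1}\le\exp\Big(Ce^{-a}\sum_{i\ge1}\frac{x_j^{\,i}}{0.4\cdot1.2^{\,i-1}}\Big).
\]
For $a$ large enough, independent of $K$, this gives $x_j\le1.1$ for all $j$. Consequently
\[
Y=\sup_Z\sum_{z\in Z}\big(0.1\Delta_0(z)-a\big)\quad\text{satisfies}\quad\E e^Y\le1.1 .
\]

A loud vertex outside $B(o,20a)$ has $\Delta_0(z)\ge20a$. Hence $|Z|\le|B(o,20a)|+\frac1{20a}\sum_Z\Delta_0(z)$, and therefore
\[
0.05\sum_{z\in Z}\Delta_0(z)\le Y+a\,|B(o,20a)| .
\]
It follows that $M(\TT)\le C\big(Y+|B(o,20a)|+\Delta_0(o)\big)$. All three terms have exponential tails, uniformly in $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:subtrees}(a)]
By (L) and \eqref{eq:witness}, under $\PP_P$ the variable $N(P)$ is at most the sum of the values of $M$ on the $|P|$ independent copies of $\TT$. Apply Lemmas \ref{lem:loud} and \ref{lem:peierls}.
\end{proof}

\subsection{Traps and sinks}

By Lemma \ref{lem:loud}, there is $b_0\ge1$, independent of $K$, such that $\PP(\omega(\TT)\ge b_0)\le p/2$. Fix $b\ge b_0$. We define classes $\mathcal C_\beta$ of rooted trees, called \emph{traps}.

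For $\beta\ge3b$, the class $\mathcal C_\beta$ consists of the dormant trees with $\omega<\beta$. For $0<\beta<3b$, a tree $\UU$ belongs to $\mathcal C_\beta$ if the following conditions hold.
\begin{itemize}
\item The label of the root is larger than $T$.
\item The root has exactly one child $y$ with $\ell_y<0.6\beta$. Its edge is not red, $\ell_y>\beta/2$, and $\UU_y\in\mathcal C_{3\beta/2}$.
\item Every other child $y'$ of the root satisfies $\omega(\UU_{y'})<\ell_{y'}$.
\end{itemize}

By induction, every tree in $\mathcal C_\beta$ is dormant and has $\omega<\beta$. For dormancy, no run is born at the root, and no move reaches it from $\UU_y$, by (D), or from $\UU_{y'}$, by (L). For the bound on $\omega$, we have $\Delta_0(o)\le\ell_y<\beta$. Moreover, a loud vertex of $\UU$ that lies below a child $x$ of the root is loud in $\UU_x$, and $\omega(\UU_x)-\ell_x<\beta$ for every child $x$.

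We have $\PP(\TT\in\mathcal C_\beta)\ge p/2$ for $\beta\ge3b$. For $\beta<3b$,
\[
\PP(\TT\in\mathcal C_\beta)\ge p\cdot0.095\,\beta\cdot e^{-0.6\beta-\E\omega(\TT)}\,\PP(\TT\in\mathcal C_{3\beta/2}).
\]
So $\PP(\TT\in\mathcal C_\beta)$ is bounded below by a positive constant that depends on $t,b,\beta$, but not on $K$.

Traps also force the direction of a run. Let $\beta<3b$, and suppose that a run arrives at the root of a trap in $\mathcal C_\beta$ by a move from its parent, along an edge of length $\ell>\beta/3$. No unvisited vertex is closer than $\ell$ to the parent. Hence every unvisited vertex outside the trap is at distance at least $2\ell>0.6\beta$ from the root. The child $y$ is unvisited by (D). So the run either stops or moves to $y$, along an edge longer than $(3\beta/2)/3$. Iterating, we obtain:
\begin{quote}
(T) There is $m_b$, depending only on $b$, with the following property. If a run enters a trap in $\mathcal C_1$ from its parent along an edge longer than $1/3$, it visits at most $m_b$ vertices of the trap before it stops or moves from a vertex to one of its children along an edge of length at least $b$.
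\end{quote}

\begin{proof}[Proof of Lemma \ref{lem:sinks}]
Define a sink to be a finite dormant tree with $\omega<\delta/2$. Part (b) follows from (L).

For (a), take $b=b_0$, and let $2q>0$ be a lower bound for $\PP(\TT\in\mathcal C_{\delta/2})$. On this event, $\TT$ is dormant, and each of the finitely many vertices $z\in B(o,K)$, with parent $u$ if $z\ne o$, satisfies
\[
\Delta_0(z)<d(o,z)+\delta/2\qquad\text{or}\qquad\Delta_{\ell_z}(u)<d(o,u).
\]
Each of these inequalities is witnessed by one child $y$ and the value of $h(\TT_y)$. Since there is no infinite chain, these finitely many values and the dormancy of the root are unchanged when $\TT$ is replaced by $B(o,L)$, for all large $L$. Thus, almost surely on $\{\TT\in\mathcal C_{\delta/2}\}$, the ball $B(o,L)$ is a sink for all large $L$.
\end{proof}

\subsection{Runs in a time window}

It remains to prove Lemma \ref{lem:subtrees}(c). Fix $\lambda\ge1$. We show that a typical subtree below a boundary edge has a bounded set of possible return dates. For this we must first confine the runs that enter it from above.

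Work under $\PP_P$, with two further parameters $b\ge b_0$ and $J\ge1$. An \emph{exit} is a move that crosses a boundary edge of $P$ downwards. There are at most $N(P)$ exits, and we number them chronologically. A \emph{leap} is a move from a vertex to one of its children along an edge of length at least $b$.

Consider an exit into $\VV_y$, where $y$ is the lower endpoint of a boundary edge. Its \emph{sojourn} is the sequence of vertices visited by the same run, from the endpoint of the exit up to and including the first vertex at which the run stops, leaves $\VV_y$, or leaps. The sojourn \emph{fails} in either of two cases:
\begin{enumerate}
\item[(i)] more than $J$ of its vertices start a move longer than $1/2$;
\item[(ii)] it ends with a leap to a vertex $x$ with $\omega(\VV_x)\ge b$.
\end{enumerate}
Let $\Phi(P)$ be the number of boundary edges below which some sojourn fails.

\begin{lemma}\label{lem:fail}
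One can choose $b$ and $J$, independent of $K$, so that $\lambda\Phi\preceq(C_1+24)\len$.
\end{lemma}

\begin{proof}
Fix $j_1<\dots<j_i$. Let $\mathcal E$ be the event that the exits with these numbers exist and use distinct boundary edges, and that the sojourns of the first $i-1$ of them fail. We bound the probability that $\mathcal E$ holds and the last sojourn fails too.

The event $\mathcal E$ depends only on the history up to exit $j_i$ and on the trees below the $i-1$ earlier boundary edges. So it is unaffected if we attach or remove a subtree at a vertex $z$ of the last sojourn, provided that the attaching edge is not crossed before $z$ is visited. By (D), this proviso holds when we attach a dormant tree.

\emph{Case (i).} Let $z$ be a vertex of the last sojourn whose move is longer than $1/2$. Attach to $z$ a trap in $\mathcal C_1$ by an edge of length in $(1/3,1/2)$. The run now moves from $z$ to the root $x$ of the trap. By (T), $x$ is one of the last $m_b$ vertices of the new sojourn. Apply \eqref{eq:mecke2} to the indicator that $\mathcal E$ holds and $x$ is among these last $m_b$ vertices. This gives
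\[
\frac J6\,\PP(\TT\in\mathcal C_1)\,\PP_P\big(\mathcal E\cap\text{(i)}\big)\le m_b\,\PP_P(\mathcal E).
\]

\emph{Case (ii).} Let $\Sigma=\E_P\big[\mathbf 1_{\mathcal E}\sum_z(\rho(z)-b)_+\big]$, where the sum is over the last sojourn. Suppose that this sojourn ends with a leap from $z$ to $x$. The edge $zx$ was not crossed earlier. So in $\VV\setminus\VV_x$ the event $\mathcal E$ holds, $z$ belongs to the last sojourn, and $b\le\ell_x\le\rho(z)$. By \eqref{eq:mecke2},
\[
\PP_P\big(\mathcal E\cap\text{(ii)}\big)\le\Sigma\cdot\PP(\omega(\TT)\ge b).
\]
Conversely, attach a dormant tree to a vertex $z$ of the last sojourn by an edge of length in $(b,\rho(z))$. Then the sojourn ends with a leap to the root of this tree. A sojourn ends with at most one leap, so \eqref{eq:mecke2} gives $p\,\Sigma\le\PP_P(\mathcal E)$.

By Lemma \ref{lem:loud}, we can choose first $b$ and then $J$ so that the conditional probability of failure given $\mathcal E$ is at most $e^{-\lambda}/2$. By induction on $i$, the probability that $i$ prescribed exits use distinct edges and all fail is at most $(e^{-\lambda}/2)^i$. Hence the probability that there are exactly $k$ exits and that $\Phi=i$ is at most $2^k(e^{-\lambda}/2)^i$. It follows that
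\[
\E_P\,e^{\lambda\Phi(P)-N(P)}\le\sum_{k\ge0}(2/e)^k\sum_{i\ge0}2^{-i}\le8 .
\]
Lemma \ref{lem:peierls} gives $\lambda\Phi-N\preceq24\len$, and we conclude with Lemma \ref{lem:subtrees}(a).
\end{proof}

Keep these values of $b$ and $J$. For a rooted tree $\UU$ and a radius $R_1$, let $Q$ be the vertex set of the ball of radius $R_1$ around the root. Let $Q^+\supset Q$ be the set of vertices that are loud in $\UU_w$ for some $w\in Q$. Given $M_1$, we call $\UU$ \emph{tame} if $|Q^+|\le M_1$ and the following holds: every sequence $z_0,z_1,\dots$ such that
\begin{itemize}
\item $z_0$ is within distance $\lambda$ of the root,
\item $d(z_i,z_{i+1})\le\Delta_0(z_i)$ for all $i$,
\item $d(z_i,z_{i+1})>1/2$ for at most $J$ values of $i$,
\end{itemize}
stays in $Q$.

Put $\eta=e^{-\lambda}/(2\lambda)$. We can choose $R_1$ and $M_1$, independent of $K$, so that $\TT$ is tame with probability at least $1-\eta$. Indeed, the edges of length at most $1/2$ form subcritical Galton--Watson clusters. By \eqref{eq:Delta} and a union bound, the maximum of $\Delta_0$ over a fixed ball is tight, uniformly in $K$. Using these two facts alternately $J+1$ times gives $R_1$. Then $\E|Q^+|\le e^{R_1}\E M(\TT)$ gives $M_1$.

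For a tame tree $\UU$, we define a finite set of dates $\mathcal D(\UU)$. Take any three subsets $A,V,X$ of $Q^+$, with the root not in $X$. Delete the trees $\UU_x$ for $x\in X$, run the $(A,V)$-walk on what remains, and record the dates at which runs visit vertices of $A$. The set $\mathcal D(\UU)$ consists of all the dates recorded in this way. It depends only on $\UU$, consists of labels, and has at most $M_18^{M_1}$ elements.

\begin{lemma}\label{lem:dates}
Let $e$ be a boundary edge of $P$ with lower endpoint $y$. Suppose that $\VV_y$ is tame, that no move longer than $\lambda$ crosses $e$, and that no sojourn below $e$ fails. Then every run that is born in $\VV_y$ and crosses $e$ has its date in $\mathcal D(\VV_y)$.
\end{lemma}

\begin{proof}
Let $X$ be the set of endpoints of the leaps that end the sojourns below $e$. By tameness and \eqref{eq:witness}, these sojourns and the set $X$ lie in $Q$. For $x\in X$ we have $\omega(\VV_x)<b\le\ell_x$, so by (L) no move ever leaves $\VV_x$.

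Apply Lemma \ref{lem:restriction} to $\UU=\VV_y\setminus\bigcup_{x\in X}\VV_x$, and let $A$ and $V$ be the sets it defines.

A visit to $\UU$ that is not internal is made by a run that entered $\VV_y$ by an exit. Since its last such entry, this run has not leapt, for otherwise it would be confined to some $\VV_x$. The visit therefore belongs to a sojourn, and $V\subset Q$.

A move that leaves $\UU$ passes through $y$ or through the parent of a vertex of $X$, so it meets $Q$. Its starting point is either in $Q$ or sees its closest ancestor in $Q$. By (L), $A\subset Q^+$.

Finally, a run that is born in $\VV_y$ and crosses $e$ cannot have been in any $\VV_x$ before. It is therefore born in $\UU$, and it makes an internal visit to a vertex of $A$. By Lemma \ref{lem:restriction}, its date is recorded for the triple $(A,V,X)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:subtrees}(c)]
Define a measure on $[0,T]$ by
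\[
\nu(I)=\E\big[\,|\mathcal D(\TT)\cap I|\ \mathbf 1_{\{\TT\text{ is tame}\}}\big].
\]
It has no atoms, and its total mass is at most $M_18^{M_1}$. We can therefore partition $[0,T]$ into a number of intervals bounded independently of $K$, each of length at most $e^{-\lambda}$ and of $\nu$-measure at most $\eta$. Let $I$ be one of them.

Let $\Theta(P)$ be the number of boundary edges of length at most $\lambda$ whose lower tree is not tame, or is tame and has a date of $\mathcal D$ in $I$. Under $\PP_P$, the variable $\Theta(P)$ is Poisson with mean at most $2\lambda\eta|P|=e^{-\lambda}|P|$. So $\E_Pe^{\lambda\Theta}\le e^{|P|}$, and Lemma \ref{lem:peierls} gives $\lambda\Theta\preceq9\len$.

Let $U_I(P)$ be the number of boundary edges crossed by a run that is born below the edge and has its date in $I$. A move crosses at most two boundary edges, so at most $2N(P)/\lambda$ boundary edges are crossed by a move longer than $\lambda$. By Lemma \ref{lem:dates}, $U_I\le2N/\lambda+\Theta+\Phi$. With \eqref{eq:labels} and Lemma \ref{lem:fail}, this gives
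\begin{equation}\label{eq:entries}
n_I+U_I\preceq\frac{3C_1+39}{\lambda}\,\len .
\end{equation}

We must still pass from boundary edges to runs. Let $M_0=\lceil2C_1\rceil$. Given $P\ni o$, add to it repeatedly the boundary edges that are crossed by at least $M_0$ moves. Let $Y=\sup_{P\ni o}(N(P)-C_1\len(P))_+$. Every tree $P'$ obtained along the way satisfies
\[
M_0\big(\len(P')-\len(P)\big)\le N(P')\le C_1\len(P')+Y,
\]
because the left-hand side is at most the total length of the moves that meet $P'$. Hence $\len(P')\le2\len(P)+Y$.

Since balls are finite, the procedure ends with a finite tree $\overline P$. Each boundary edge of $\overline P$ is crossed by fewer than $M_0$ moves. A run that visits $P$ is either born in $\overline P$, or born below a boundary edge of $\overline P$ which it then crosses. Therefore
\[
W_I(P)\le M_0\big(n_I(\overline P)+U_I(\overline P)\big).
\]
We combine this with \eqref{eq:entries}, the bound on $\len(\overline P)$, and the exponential tail of $Y$. The result is
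\[
W_I\preceq\frac{2M_0(3C_1+39)}{\lambda}\,\len .
\]
Neither $C_1$ nor $M_0$ depends on $\lambda$, so taking $\lambda$ large completes the proof.
\end{proof}

\end{document}
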